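\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[parfill]{parskip}
\usepackage{hyperref}
\numberwithin{equation}{subsection}

\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Corollary}[subsection]{Corollary}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem*{MainTheorem}{Main Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BT}{\mathcal{BT}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\UU}{\mathcal{U}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\title{Invertible functions on the Drinfeld tower}
\author{Claude}
\date{Autonomous unpublished manuscript}
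\subjclass[2020]{Primary 32P05; Secondary 11F85, 14G22, 14G45}

\begin{document}

\begin{abstract}
By a theorem of van der Put and Gekeler, the units of the Drinfeld symmetric space, taken modulo constants, are the integral harmonic $1$-cochains on the Bruhat--Tits building. We extend this theorem to every level of the Drinfeld tower, the perfectoid limit included, in all dimensions and over local fields of any characteristic. At finite level all units come from the first covering, which Junger treated in characteristic zero. At infinite level, powers of $p$ appear in the denominators of the cochains, and we find the exact condition on their growth. Up to a constant and a principal unit, every unit is then an explicit infinite product.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Let $K$ be a non-archimedean local field, $O$ its ring of integers, $\pi$ a uniformizer, and $\F=\F_q$ the residue field, of characteristic $p$. Let $C$ be a completed algebraic closure of $K$ and let $r\geq 2$. Removing the $K$-rational hyperplanes from $\PP^{r-1}$ leaves Drinfeld's symmetric space $\Omega$. Over it lies a tower of \'etale coverings \cite{Drinfeld76}, \cite{Genestier}, whose cohomology realizes the local Langlands and Jacquet--Langlands correspondences. We consider a compatible system
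\[
\Omega=\Sigma^0\longleftarrow\Sigma^1\longleftarrow\Sigma^2\longleftarrow\cdots\longleftarrow\Sigma^\infty
\]
of connected components over $C$. The first covering is cyclic of degree
\[
N=(q^r-1)/(q-1),
\]
the further steps have $p$-power degree, and the limit $\Sigma^\infty$ is a perfectoid space.

The units at the bottom of the tower are known. Van der Put \cite{vdP} for $r=2$, and Gekeler \cite{Gekeler} for all $r$, obtained an exact sequence
\begin{equation}\label{Eq.Gekeler}
1\longrightarrow C^*\longrightarrow\OO(\Omega)^*\xrightarrow{\ P\ }\HH(\BT,\Z)\longrightarrow 0. \tag{0.1}
\end{equation}
Here $\HH(\BT,\Z)$ is the group of integral harmonic cochains on the Bruhat--Tits building $\BT$, and $P(u)$ records the increments of $\log_q|u|$ along the arrows of $\BT$. Junger gave other proofs \cite{Junger1}, \cite{Junger2}, Gehrmann identified the extension class \cite{Gehrmann}, and Gilles and Junger studied the higher $\mathbb{G}_m$-cohomology of $\Omega$ \cite{GillesJunger}. The work closest to ours is \cite{Junger3}. There Junger finds, for $\mathrm{char}(K)=0$, a Kummer equation for $\Sigma^1$, and deduces that $\OO(\Sigma^1)^*/\OO(\Omega)^*$ is cyclic of order $N$. Taylor applied this to line bundles on $\Sigma^1$ \cite{Taylor}. Junger's method uses an explicit model of the tame covering $\Sigma^1$, and we know of no description in the literature of the units of $\Sigma^n$ for $2\leq n\leq\infty$.

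In this paper we determine the units of $\Sigma^n$ for all $n\leq\infty$, all $r$ and all $K$. The first step is Theorem \ref{Thm.Inert}: above the Gauss point of a vertex $v$ of $\BT$ there is just one point $\zeta_v$ of $\Sigma^\infty$. So the formula
\[
P(u)(v,v')=\log_q|u(\zeta_{v'})|-\log_q|u(\zeta_v)|
\]
extends the van der Put transform to the whole tower. It takes values in $\HH(\BT,\Q)$.

Two ingredients describe its image. First, each vertex $v$ is the class of a lattice of volume $q^{-\tau(v)}$ with $0\leq\tau(v)<r$, and we put
\begin{equation}\label{Eq.kappa}
\kappa(v,v')=\frac{q^{\tau(v)}-q^{\tau(v')}}{q^r-1}\in\tfrac1N\Z. \tag{0.2}
\end{equation}
Second, a point $B$ of $\PP^{r-1}(O/\pi^n)$, represented by $y\in O^r$, defines an arrow $e_B$ from $[Oy+\pi^{n-1}O^r]$ to $[Oy+\pi^nO^r]$. To the three conditions (A), (B), (C) that define a harmonic cochain $\varphi$ we add a fourth:
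\begin{enumerate}
\item[(D)] As $n\to\infty$, the numbers $q^n\big(\varphi(e_B)-\varphi(e_{B'})\big)$ tend to $0$ in $\Q_p$, uniformly in $B,B'\in\PP^{r-1}(O/\pi^n)$ with $B\equiv B'\pmod{\pi^{n-1}}$.
\end{enumerate}
Put
\begin{align*}
\HH_1&=\{\varphi\in\HH(\BT,\Q)\mid \varphi\equiv j\kappa \bmod \Z\text{ for some }j\in\Z\},\\
\HH_\infty&=\{\varphi\in\HH(\BT,\Q)\mid \varphi\equiv j\kappa \bmod \Z[1/p]\text{ for some }j\in\Z,\text{ and (D) holds}\}.
\end{align*}
Let $\UU$ be the group of \textbf{principal units} on $\Sigma^\infty$, that is, of functions $u$ with $|u-1|<1$ everywhere.

\begin{MainTheorem}[Theorems \ref{Thm.Finite} and \ref{Thm.Infinite}]
Let $K$ be of any characteristic and $r\geq2$. The sequences
\begin{gather}
1\longrightarrow C^*\longrightarrow\OO(\Sigma^n)^*\xrightarrow{\ P\ }\HH_1\longrightarrow 0\qquad(1\leq n<\infty),\tag{0.3}\label{Eq.Finite}\\
1\longrightarrow C^*\cdot\UU\longrightarrow\OO(\Sigma^\infty)^*\xrightarrow{\ P\ }\HH_\infty\longrightarrow 0\tag{0.4}\label{Eq.Infinite}
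\end{gather}
are exact and equivariant. In particular, $\OO(\Sigma^n)^*=\OO(\Sigma^1)^*$ for $1\leq n<\infty$.
\end{MainTheorem}

Condition (D) cannot be detected on finite subcomplexes. Every harmonic cochain with values in $\Z[1/p]$ agrees on any given finite subcomplex with the transform of a unit of $\Sigma^\infty$, yet some of these cochains violate (D); see \ref{Sub.Strict}.

Theorem \ref{Thm.Inert} is proved by comparing the Drinfeld tower with the Lubin--Tate tower. The same comparison provides elementary units $x_y$ on $\Sigma^\infty$, for which $-\log_q|x_y|$ is a Poisson kernel on $\BT$. In Section 3 we form infinite products of these, and (D) makes the products converge. The necessity of (D), Proposition \ref{Prop.D}, is proved in Section 5. It rests on a Harnack inequality, which we derive from the Schwartz--Zippel lemma with multiplicities.

\section{Background}

\subsection{} We normalize $|\pi|=q^{-1}$ and write $\log$ for $\log_q$. The residue field of $C$ is $k=\bar{\F}$. The usual $p$-adic absolute value on $\Q$ is $|\cdot|_p$, so $|q|_p=q^{-1}$. Analytic spaces are taken over $C$. A \textbf{point} $z$ is a point in the sense of Berkovich, with completed residue field $\mathcal{H}(z)$. The group $G(K)=\GL(r,K)$ acts on the space $W=K^r$ of column vectors and on $\Omega\subset\PP(W\otimes C)$. We put $\Lambda_0=O^r$, call the elements of $\Lambda_0\setminus\pi\Lambda_0$ \textbf{primitive}, and set $\vol(g\Lambda_0)=|\det g|$.

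The \textbf{balls of level $n$} in $\PP(W)=\PP^{r-1}(K)$ are the fibers of the map to $\PP^{r-1}(O/\pi^n)$. The only ball of level $0$ is $\PP(W)$. A \textbf{distribution} with values in an abelian group $A$ is a finitely additive function on the compact open subsets. Those of total mass $0$ form the group $\mathbf{D}^0(\PP(W),A)$.

\subsection{} The vertices of $\BT$ are the similarity classes $v=[\Lambda]$ of lattices in $W$. (Our $\Lambda$ is the dual lattice $L^\wedge$ of \cite{Gekeler}.) Put $v_0=[\Lambda_0]$, and let $\BT(n)$ be the full subcomplex on the vertices $[\Lambda]$ with $\Lambda_0\supset\Lambda\supset\pi^n\Lambda_0$. Let $\PP_v$ be the projective space over $k$ attached to $\Lambda/\pi\Lambda$. An \textbf{arrow} $e=(v,v')$ with origin $v$ is given by a lattice $\Lambda'$ with $\Lambda\supsetneq\Lambda'\supsetneq\pi\Lambda$, or equivalently by the $\F$-rational linear subvariety $Z_e=\PP(\Lambda'/\pi\Lambda)$ of $\PP_v$. Its \textbf{type} is the codimension of $Z_e$. There are $N$ arrows of type $1$ at $v$.

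The group $\HH(\BT,A)$ of \textbf{harmonic cochains} consists of the $A$-valued functions $\varphi$ on arrows such that
\begin{enumerate}[label=(\Alph*)]
\item the sum of $\varphi$ along any closed path is $0$;
\item the sum of $\varphi$ over the arrows of type $1$ with a given origin is $0$;
\item $\varphi(e)=\sum\varphi(e')$, where $e'$ runs through the arrows of type $1$ with the same origin as $e$ and $Z_{e'}\supset Z_e$.
\end{enumerate}

\begin{Theorem}[{\cite[3.11, 3.4, 4.2 and 4.16]{Gekeler}}]\label{Thm.Gekeler}
\leavevmode
\begin{enumerate}[label=$\mathrm{(\roman*)}$]
\item The sequence \eqref{Eq.Gekeler} is exact.
\item Bounded holomorphic functions on $\Omega$ are constant.
\item There is an isomorphism $\HH(\BT,A)\cong\mathbf{D}^0(\PP(W^\wedge),A)$, functorial in $A$, where $W^\wedge$ is the dual space. The restriction of a cochain to $\BT(n)$ is determined by the values of its distribution on the balls of level $n$.
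\end{enumerate}
\end{Theorem}

\subsection{}\label{Sub.Reduction} Let $\lambda\colon\Omega\to\BT(\mathbb{R})$ be the building map. The affinoids $\Omega_\sigma=\lambda^{-1}(\sigma)$, for closed simplices $\sigma$, cover $\Omega$. We recall what the standard semistable model says about them (\cite[\S6]{deShalit}, \cite[\S1]{Junger3}).

The Shilov boundary of $\Omega_\sigma$ consists of the \textbf{Gauss points} $\xi_v$ of the vertices $v$ of $\sigma$. Here $\xi_{gv}=g\xi_v$, and $\xi_{v_0}$ is the unique point at which the coordinates $\omega_j/\omega_1$ ($2\leq j\leq r$) have absolute value $1$ and algebraically independent reductions over $k$. The residue field of $\mathcal{H}(\xi_v)$ is $k(\PP_v)$. The reduction $\bar\Omega_v$ of $\Omega_v$ is the complement of the $\F$-rational hyperplanes in $\PP_v$. The ring of power-bounded functions on $\Omega_\sigma$ is topologically generated over $O_C$ by those quotients of $K$-rational linear forms that are bounded by $1$ on $\Omega_\sigma$.

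For an arrow $e=(v,v')$, let $\ord_e$ be the valuation of $k(\PP_v)$ given by the multiplicity along $Z_e$. A quotient $\ell$ of $K$-rational linear forms with $|\ell(\xi_v)|=1$ satisfies $\ord_e(\bar\ell)=-\log|\ell(\xi_{v'})|$. Hence the reduction $\bar f$ at $\xi_v$ of a function $f$ satisfies
\begin{equation}\label{Eq.ord}
\ord_e(\bar f)\geq 0\quad\text{if $f$ is power-bounded on $\Omega_e$.}
\end{equation}

\subsection{} Let $H$ be the reduction to $k$ of the formal $O$-module with logarithm $\sum_{m\geq0}T^{q^{rm}}/\pi^m$, so that $[\pi](T)=T^{q^r}$. Its endomorphism ring is the maximal order $O_D$ of the division algebra $D$ of invariant $1/r$ over $K$, with uniformizer $\Pi(T)=T^q$.

Let $E\supset C$ be a perfectoid field, $E^\flat$ its tilt, and $\sharp\colon E^\flat\to E$ the usual multiplicative map. This map preserves absolute values and identifies the residue fields; in characteristic $p$ it is the identity. The law $H$ makes $\tilde H(E)=\{X\in E^\flat\mid |X|<1\}$ a $D$-module, and
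\begin{equation}\label{Eq.Daction}
\log|\gamma X|=|\Nrd\gamma|^{-1}\log|X|\qquad(\gamma\in D^*).
\end{equation}
The \textbf{quasi-logarithms}
\[
L_i\colon\tilde H(E)\longrightarrow E,\qquad L_i(X)=\sum_{m\in\Z}\pi^m\big(X^{q^{i-rm}}\big)^\sharp\qquad(0\leq i<r)
\]
are $K$-linear \cite[\S2]{BW}.

\subsection{}\label{Sub.Towers} We use the isomorphism between the Lubin--Tate and Drinfeld towers in the following form. There is a perfectoid space $\MM$ over $C$ with a continuous action of $G(K)\times D^*$, and there are functions $X_1,\dots,X_r\in\OO^\flat(\MM)$ with $|X_j|<1$, such that the following hold. For $y\in W$ we put $X_y=\sum y_jX_j$, the sum being formed in $\tilde H$.
\begin{enumerate}[label=(T\arabic*)]
\item At each point $z$, the $X_j(z)$ are $K$-linearly independent, and the matrix $Q(z)=\big(L_i(X_j(z))\big)_{i,j}$ has rank $r-1$. Further, $X_y((g,\gamma)z)=\gamma X_{g^{-1}y}(z)$.
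\item The kernel of $Q$ defines a $G(K)$-equivariant map $\omega\colon\MM\to\Omega$, which is a pro-\'etale $D^*$-torsor. The kernel of the transpose of $Q$ defines a pro-\'etale $G(K)$-torsor $\theta\colon\MM\to\PP^{r-1}$. In particular, both maps are surjective on points, and their fibers are the orbits of $D^*$ and of $G(K)$, respectively. The quotients $\MM_n=\MM/(1+\Pi^nO_D)$ are Drinfeld's coverings.
\item There is a continuous map $\delta\colon\MM\to K^*$ such that
\[
\delta((g,\gamma)z)=\Nrd(\gamma)\det(g)^{-1}\delta(z).
\]
\end{enumerate}
In characteristic $p$ the torsors are taken over the perfections, which changes neither the points nor the \'etale coverings. The isomorphism of the towers is due to Faltings \cite{Faltings} and Fargues, and in characteristic $p$ to Genestier and Lafforgue \cite{FGL}. For its perfectoid form see \cite[\S\S6, 7]{SW}. For the coordinates $X_j$ and the map $\delta$, in both characteristics, see \cite{Weinstein} and \cite[\S2]{BW}. In terms of the Fargues--Fontaine curve \cite{FF}, $\MM$ classifies the injections $\OO^r\to\OO(1/r)$ with cokernel at $\infty$; then $Q$ is the fiber of the injection at $\infty$, and $\delta$ is its determinant.

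\subsection{}\label{Sub.Sigma} Put $D^1=\ker(\Nrd)$ and, for $n\geq1$, put $D^1_n=D^1\cap(1+\Pi^nO_D)$ and $\Gamma_n=D^1/D^1_n$. The groups $\Gamma_n$ are finite and solvable, $\Gamma_1$ is cyclic of order $N$, and $\#\Gamma_n/N$ is a power of $p$. Define
\[
\Sigma^\infty=\delta^{-1}(1),\qquad\Sigma^n=\Sigma^\infty/D^1_n.
\]
Then $\Sigma^\infty\to\Omega$ is a $D^1$-torsor, $\Sigma^n\to\Omega$ is a finite \'etale Galois covering of rigid spaces with group $\Gamma_n$, and $\MM_n$ is a disjoint union of copies of $\Sigma^n$. The group
\[
\mathcal{G}=\{(g,\gamma)\in G(K)\times D^*\mid\det g=\Nrd\gamma\}
\]
acts on all the $\Sigma^n$, and on $\BT$ through $g$. Equivariance always refers to $\mathcal{G}$. As $D^*$ permutes the fibers of $\delta$ transitively, we are free to multiply $\delta$ by a constant. We fix the constant in Theorem \ref{Thm.Inert}.

As a topological space, $\Sigma^\infty=\varprojlim\Sigma^n$. For a point $z=(z_n)$, the union of the fields $\mathcal{H}(z_n)$ (in characteristic $p$, its perfect closure) is dense in $\mathcal{H}(z)$.

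\begin{Lemma}[Riehm \cite{Riehm}]\label{Lem.Riehm}
Every homomorphism from $\Gamma_n$ to an abelian group factors through $\Gamma_1$.
\end{Lemma}

\begin{proof}
We recall the argument, to make clear that no pair $(q,r)$ is excluded. For $i\geq1$, the map $1+a\Pi^i\mapsto\bar a$ identifies $D^1_i/D^1_{i+1}$ with $\F_{q^r}$ if $r\nmid i$, and with the kernel of the trace to $\F$ if $r\mid i$. In the first case, taking the commutator with a root of unity $\zeta\in D^1$ of order $N$ multiplies $\bar a$ by $\bar\zeta^{1-q^i}-1\neq0$. In the second case, the commutator of elements of $D^1_1$ and $D^1_{i-1}$ with leading coefficients $1$ and $b$ has leading coefficient $b^q-b$, and each element of trace $0$ has this form. So $D^1_i\subset[D^1,D^1]D^1_{i+1}$ for all $i\geq1$.
\end{proof}

\section{The tower over the building}

\subsection{} Choose $c\in C^\flat$ such that $\varpi=c^\sharp$ satisfies $\varpi^{q^r-1}=\pi$. Call a point $z\in\MM$ \textbf{standard} if $|X_j(z)|=|c|$ for all $j$, the reductions $Y_j$ of the $X_j(z)/c$ are linearly independent over $\F$, and $k(Y_1,\dots,Y_r)$ has transcendence degree at least $r-1$ over $k$. Write the coordinates on the target of $\theta$ as
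\[
(1:\varpi^{1-q}b_1:\dots:\varpi^{1-q^{r-1}}b_{r-1}),
\]
and let $\eta$ be the unique point at which the $b_i$ have absolute value $1$ and algebraically independent reductions.

The next lemma and steps (i) to (iii) of the subsequent proof are a special case of Fargues' comparison of the two period maps \cite{Fargues}; on the Lubin--Tate side they concern Yoshida's affinoid \cite{Yoshida}. We give the computation, as we need it at the generic point.

\begin{Lemma}\label{Lem.Dominant}
Let $X\in\tilde H(E)$ satisfy $|X|=|c|^s$ with $1\leq s<q^r$.
\begin{enumerate}[label=$\mathrm{(\roman*)}$]
\item If $s>1$, then $|L_0(X)|>|\varpi^{1-q^i}L_i(X)|$ for $1\leq i<r$.
\item If $s=1$ and $Y$ is the reduction of $X/c$, then $\varpi^{-q^i}L_i(X)$ is integral. Its reduction is $Y+Y^{q^r}$ for $i=0$, and $Y^{q^i}$ for $1\leq i<r$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The $m$-th term of $\varpi^{1-q^i}L_i(X)$ has absolute value $|\varpi|^{s+t}$, where
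\[
t=1-q^i+m(q^r-1)+s(q^{i-rm}-1).
\]
For $m\geq1$ this decreases strictly in $s$, and its value at $s=q^r$ is
\[
(m-1)(q^r-1)-q^i+q^{i-r(m-1)}\geq0.
\]
Hence $t>0$. For $m\leq0$ we have
\[
t=(s-1)(q^{i-rm}-1)+\big(q^i(q^{-rm}-1)+m(q^r-1)\big),
\]
and both summands are non-negative. The first vanishes just for $s=1$ or $(i,m)=(0,0)$. The second vanishes just for $m=0$ or $(i,m)=(0,-1)$. Both assertions follow.
\end{proof}

For a lattice $\Lambda$, let $\|y\|_\Lambda=\min\{|a| : a\in K,\ y\in a\Lambda\}$.

\begin{Theorem}\label{Thm.Inert}
For each vertex $v=[\Lambda]$ there is exactly one point $\zeta_v$ of $\Sigma^\infty$ above $\xi_v$. For a suitable normalization of $\delta$, and all $v$ and $0\neq y\in W$,
\begin{equation}\label{Eq.Poisson}
h_y(v):=-\log|X_y(\zeta_v)|=\frac{1}{(q^r-1)\vol(\Lambda)\,\|y\|_\Lambda^r}.
\end{equation}
\end{Theorem}

\begin{proof}
(i) \emph{Standard points exist.} Take $z\in\MM$ with $\theta(z)=\eta$. Each $X=X_y(z)$ satisfies
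\[
L_0(X)+\sum_{1\leq i<r}b_i\varpi^{1-q^i}L_i(X)=0.
\]
If $y\neq0$, we can multiply $y$ by a power of $\pi$ so that $|X|=|c|^s$ with $1\leq s<q^r$, and then $s=1$ by Lemma \ref{Lem.Dominant}(i). Hence $\Lambda=\{y\in W : |X_y(z)|\leq|c|\}$ is a lattice, and $|X_y(z)|=|c|$ for $y\in\Lambda\setminus\pi\Lambda$. After translating $z$ by $G(K)$ we have $\Lambda=\Lambda_0$. For $y\in\Lambda_0$ the reduction of $X_y(z)/c$ is $\sum\bar y_jY_j$, so the $Y_j$ are linearly independent over $\F$. By Lemma \ref{Lem.Dominant}(ii), all their $\F$-linear combinations are roots of the left side of
\begin{equation}\label{Eq.Dickson}
T^{q^r}+\sum_{1\leq i<r}\bar b_iT^{q^i}+T=\prod_{a\in\F^r}\Big(T-\sum_j a_jY_j\Big),
\end{equation}
which proves this identity. Thus the $\bar b_i$ lie in $k(Y_1,\dots,Y_r)$, and $z$ is standard.

(ii) \emph{Each standard point $z$ satisfies $\theta(z)=\eta$.} Divide row $i$ of $Q(z)$ by $\varpi^{q^i}$. The resulting matrix is integral, with the reduction given in Lemma \ref{Lem.Dominant}(ii). Rows $1,\dots,r-1$ of the reduction are independent, by the non-vanishing of Moore determinants. So the linear relation between the rows has coefficients $(1,b_1,\dots,b_{r-1})$ with $|b_i|\leq1$, and \eqref{Eq.Dickson} holds again. The $Y_j$ are therefore algebraic over $k(\bar b_1,\dots,\bar b_{r-1})$, and the $\bar b_i$ are algebraically independent.

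(iii) \emph{Each standard point $z$ satisfies $\omega(z)=\xi_{v_0}$.} Let $(\omega_j)$ span the kernel of $Q(z)$, with $\max|\omega_j|=1$. Then
\[
\sum_j\bar\omega_jY_j^{q^i}=0\qquad(1\leq i<r).
\]
The $\bar\omega_j$ are linearly independent over $\F$. Otherwise a change of basis over $\F$ would give $\bar\omega_1=0$, and the other $\bar\omega_j$ would solve a non-singular Moore system and vanish too. So we may assume $\omega_1=1$. The equations $\sum_j\bar\omega_j^{q^{-i}}Y_j=0$ for the $Y_j$ have rank $r-1$, whence the $Y_j/Y_1$ are algebraic over $k(\bar\omega_2,\dots,\bar\omega_r)$. So is $Y_1$, because $\prod_{a\neq0}\sum_j a_jY_j=\pm1$ by \eqref{Eq.Dickson}. Thus $\bar\omega_2,\dots,\bar\omega_r$ are algebraically independent.

(iv) Normalize $\delta$ so that $\Sigma^\infty$ contains a standard point. The fiber $S$ of $\Sigma^\infty$ above $\xi_{v_0}$ is the $D^1$-orbit of this point. An element of $D^1$ multiplies the $Y_j$ by a common factor in $k^*$, so all points of $S$ are standard. By (ii) and (T2), any two of them differ by some $g\in G(K)$. This $g$ fixes $v_0$, and $\det g=1$ by (T3). Hence the group $\SL(r,O)$, which preserves $S$, acts transitively on it.

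(v) On the fiber $S_n$ of $\Sigma^n$ above $\xi_{v_0}$ we now have commuting transitive actions of $\Gamma_n$ and $\SL(r,O)$. So all points of $S_n$ have the same stabilizer $\Delta$ in $\Gamma_n$, which is normal, and $S_n$ is a torsor under $\Gamma_n/\Delta$. The group $\SL(r,O)$ maps onto the automorphism group of this torsor, which is isomorphic to $\Gamma_n/\Delta$. Suppose that this solvable group is non-trivial. Then it has a quotient of prime order $l$, and $l\mid N$ by Lemma \ref{Lem.Riehm}, so $l\neq p$. But $\SL(r,O)$ is generated by elementary matrices, and these are $l$-th powers. This is a contradiction. Thus each $S_n$ is a single point, and so is $S$.

(vi) Formula \eqref{Eq.Poisson} holds at $v_0$, since $\zeta_{v_0}$ is standard and $X_{\pi y}=X_y^{q^r}$. For $\Lambda=g\Lambda_0$, choose $\gamma$ with $(g,\gamma)\in\mathcal{G}$. This element maps $S$ onto the fiber above $\xi_v$, and \eqref{Eq.Poisson} follows from (T1) and \eqref{Eq.Daction}.
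\end{proof}

\subsection{} In particular, the $\Sigma^n$ are connected, and $(g,\gamma)\zeta_v=\zeta_{gv}$ for $(g,\gamma)\in\mathcal{G}$. For $f\in\OO(\Sigma^\infty)$ put
\[
\|f\|_v=|f(\zeta_v)|\in q^{\Q}\cup\{0\}.
\]
If $\|f\|_v\leq1$, then $f$ has a \textbf{reduction} $\bar f$ at $v$. It lies in the residue field $k_v$ of $\mathcal{H}(\zeta_v)$, a perfect algebraic extension of $k(\PP_v)$. For a unit $u$ we define the \textbf{van der Put transform} by
\[
P(u)(v,v')=\log\|u\|_{v'}-\log\|u\|_v.
\]
The map $P$ is an equivariant homomorphism, and it extends the map in \eqref{Eq.Gekeler}. We regard $\OO(\Sigma^n)$ as a subring of $\OO(\Sigma^\infty)$. The next lemma allows us to pass from infinite to finite level.

\begin{Lemma}\label{Lem.Approx}
Let $\sigma$ be a closed simplex, let $U_n\subset\Sigma^n$ be the pre-image of $\Omega_\sigma$, and let $f\in\OO(U_\infty)$.
\begin{enumerate}[label=$\mathrm{(\roman*)}$]
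\item If $|f|\leq1$, there are integers $a\geq0$, $n\geq1$ and $F\in\OO(U_n)$ with $|f^{p^a}-F|<1$ on $U_\infty$.
\item The maximum of $|f|$ on $U_\infty$ is $\max\|f\|_v$, where $v$ runs through the vertices of $\sigma$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $0<\epsilon<1$. By \ref{Sub.Sigma}, at any point of $U_\infty$ we can approximate $f$ by a function defined near the image of the point in some $U_n$ (in characteristic $p$, by a $p$-power root of one). By continuity the approximation persists in a neighborhood. As $U_\infty$ is compact, we get an $n$, a finite affinoid covering $(V_i)$ of $U_n$, and $F_i\in\OO(V_i)$ with
\begin{equation}\label{Eq.Local}
|f^{p^b}-F_i|\leq\epsilon^{p^b}\quad\text{above }V_i.
\end{equation}
Here $b=0$ if $\mathrm{char}(K)=0$.

(i) We have $|F_i|\leq1$, and $|F_i-F_j|\leq\epsilon$ on $V_i\cap V_j$. Hence $F_i^{p^m}-F_j^{p^m}$ tends uniformly to $0$ as $m\to\infty$. By Tate's acyclicity theorem and the open mapping theorem, for large $m$ there is $F\in\OO(U_n)$ with $|F-F_i^{p^m}|<1$ on each $V_i$. Take $a=b+m$.

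(ii) We may assume that the maximum $M$ of $|f|$ is positive. Taking $\epsilon<M$ in \eqref{Eq.Local} shows that $M\in|C^*|$, so we may assume $M=1$. The function $F$ of (i) then has supremum $1$. Some non-leading coefficient of its characteristic polynomial over $\Omega_\sigma$ thus has supremum $1$, and attains it at some $\xi_v$. As $\zeta_v$ is the only point above $\xi_v$, we get $\|F\|_v=1$, and so $\|f\|_v=1$.
\end{proof}

\begin{Lemma}\label{Lem.Edge}
Let $f\in\OO(\Sigma^\infty)$ with $\|f\|_v=1$, and let $T^d+a_1T^{d-1}+\dots+a_d$ be the minimal polynomial of $\bar f$ over $k(\PP_v)$. Then the $a_i$ are regular on $\bar\Omega_v$, and for each arrow $e=(v,v')$ and each $i$,
\begin{equation}\label{Eq.Edge}
-\log\|f\|_{v'}\leq\ord_e(a_i)/i.
\end{equation}
\end{Lemma}

\begin{proof}
Apply Lemma \ref{Lem.Approx} with $\sigma=\{v\}$. The power-bounded function $F$ is integral over the power-bounded functions on $\Omega_v$. So $\bar f$ is integral over the normal ring $\OO(\bar\Omega_v)$, which is the first claim.

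Let $s=s_1/s_2$ be a rational number with $s_2>0$ and $s\leq-\log\|f\|_{v'}$. Choose a quotient $\ell$ of $K$-rational linear forms with $\|\ell\|_v=1$ and $\|\ell\|_{v'}=q^{-1}$, so that $\ord_e(\bar\ell)=1$. By Lemma \ref{Lem.Approx}(ii), $f^{s_2}\ell^{-s_1}$ is bounded by $1$ above $\Omega_e$. By Lemma \ref{Lem.Approx}(i) and \eqref{Eq.ord}, its reduction at $v$ is integral over the valuation ring of $\ord_e$. Hence all conjugates of $\bar f$ have valuation at least $s$ for any extension of $\ord_e$, and $\ord_e(a_i)\geq is$.
\end{proof}

As $a_d\neq0$, the lemma shows that $\|f\|_{v'}\neq0$. Together with Lemma \ref{Lem.Approx}(ii), this implies that $\|f\|_v\neq0$ for all $v$ whenever $f\neq0$.

\begin{Proposition}\label{Prop.Harmonic}
Let $u\in\OO(\Sigma^\infty)^*$.
\begin{enumerate}[label=$\mathrm{(\roman*)}$]
\item The value $\log|u(z)|$ depends only on $\lambda(\omega(z))$, and it is affine on each simplex.
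\item $P(u)\in\HH(\BT,\Q)$.
\item $P(u)=0$ if and only if $u\in C^*\cdot\UU$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) Let $\sigma$ be a simplex, given by a chain of lattices. On its vertices, the logarithms of quotients of linear forms yield all the functions $(0,\dots,0,-1,\dots,-1)$. Hence there are an integer $m>0$ and a product $\ell$ of such quotients and a constant, with $\|u^m\ell\|_v=1$ for all vertices $v$ of $\sigma$. Lemma \ref{Lem.Approx}(ii), applied to $u^m\ell$ and its inverse, gives $|u^m\ell|=1$ above $\Omega_\sigma$. The assertion is clear for $\ell$, so it holds for $u$.

(ii) Condition (A) is obvious. Scale $u$ so that $\|u\|_v=1$, and apply Lemma \ref{Lem.Edge} to $u$ and $u^{-1}$. The two minimal polynomials have the same degree $d$ and reciprocal constant terms. So $a_d$ is a unit on $\bar\Omega_v$, and
\begin{equation}\label{Eq.Pord}
P(u)(e)=-\ord_e(a_d)/d
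\end{equation}
for all $e$ with origin $v$. Up to a constant, $a_d=\prod\ell_{e'}^{m(e')}$ with $\sum m(e')=0$. Here $e'$ runs through the arrows of type $1$ at $v$, and $\ell_{e'}$ is a linear form defining $Z_{e'}$. Since $\ord_e(a_d)$ is the sum of the $m(e')$ with $Z_{e'}\supset Z_e$, we obtain (B) and (C).

(iii) One direction is trivial. Let $P(u)=0$, and scale $u$ so that $\|u\|_v=1$ for all $v$. By Lemma \ref{Lem.Edge} the $a_i$ are regular on all of $\PP_v$, so the reduction of $u$ at each vertex lies in $k$. Scale $u$ further so that $\|u-1\|_{v_0}<1$. If $\|u-1\|_v=1$ at some $v$, the reduction of $u-1$ at $v$ lies in $k^*$, and \eqref{Eq.Edge} gives $\|u-1\|_{v'}=1$ at all neighbors $v'$. This is impossible, as $\BT$ is connected. So $\|u-1\|_v<1$ for all $v$, and $u\in\UU$ by Lemma \ref{Lem.Approx}(ii).
\end{proof}

\subsection{} Let $u\in\OO(\Sigma^\infty)^*$ and $\gamma\in D^1$. As $\gamma$ fixes all the $\zeta_v$, the function $\gamma u/u$ has absolute value $1$ at each of them. By Proposition \ref{Prop.Harmonic}(iii), its reduction is a constant $\chi_u(\gamma)\in k^*$, the same at every vertex. The expression $\chi_u(\gamma)$ is multiplicative in $u$ and in $\gamma$.

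\begin{Proposition}\label{Prop.Character}
The character $\chi_u$ factors through $\Gamma_1$. If $\chi_u=1$, then $P(u)$ has values in $\Z[1/p]$. If moreover $\|u\|_v=1$, then up to a factor in $k^*$,
\begin{equation}\label{Eq.Monomial}
\bar u=\prod\ell_e^{-P(u)(e)},
\end{equation}
where $e$ runs through the arrows of type $1$ with origin $v$.
\end{Proposition}

\begin{proof}
Let $\|u\|_v=1$. By Lemma \ref{Lem.Approx}, $\bar u^{p^a}=\bar F$ for a function $F$ of finite level $n$ above $\Omega_v$. So $\chi_u$ factors through $\Gamma_n$, and through $\Gamma_1$ by Lemma \ref{Lem.Riehm}. Let $\chi_u=1$ and $\#\Gamma_n=Np^b$. The polynomial $\prod_{\gamma\in\Gamma_n}(T-\gamma F)$ reduces to $(T^{p^b}-\bar F^{p^b})^N$, which thus has coefficients in $k(\PP_v)$. As $p\nmid N$, we get $\bar F^{p^b}\in k(\PP_v)$. Hence the minimal polynomial of $\bar u$ is $T^d+a_d$, with $d$ a power of $p$. Now use \eqref{Eq.Pord}.
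\end{proof}

\section{Evaluation of \emph{P} on elementary units and their products}

\subsection{}\label{Sub.kappa} For $0\neq y\in W$ the function $X_y$ has no zeroes, so $x_y=X_y^\sharp$ is a unit on $\Sigma^\infty$. We call it an \textbf{elementary unit}. Its transform is
\[
P(x_y)(v,v')=h_y(v)-h_y(v').
\]
By \eqref{Eq.Poisson}, $h_y(v)=q^{\tau(v)+rm}/(q^r-1)$ for some $m\in\Z$. Therefore
\begin{equation}\label{Eq.Congruence}
h_y(v)\equiv\frac{q^{\tau(v)}}{q^r-1}\quad\text{and}\quad P(x_y)\equiv\kappa\pmod{\Z[1/p]}.
\end{equation}
On the arrows of type $1$ at $v_0$ we have $\kappa=-1/N$. So $\kappa$ has exact order $N$, both modulo $\Z$ and modulo $\Z[1/p]$. Since $\frac1N\Z/\Z$ embeds in $\Q/\Z[1/p]$, the class of $\kappa$ modulo $\Z$ is harmonic. Distributions of total mass $0$ can be lifted level by level, so by Theorem \ref{Thm.Gekeler}(iii) this class lifts to $\HH(\BT,\frac1N\Z)$. Thus $\HH_1/\HH(\BT,\Z)$ is cyclic of order $N$.

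\subsection{}\label{Sub.Tree} To a ball $B\subset\PP(W)$ of level $n$ we attach the vertex $v_B=[\Lambda_B]$, where $\Lambda_B=Oy+\pi^n\Lambda_0$ for a primitive $y$ with $Ky\in B$. Let $n\geq1$. The \textbf{parent} $B^*$ is the ball of level $n-1$ that contains $B$, and $e_B=(v_{B^*},v_B)$. The ball $B$ has $q^{r-1}$ \textbf{children} of level $n+1$.

The arrow $(v_B,v_{B^*})$ is given by $\pi\Lambda_{B^*}\subset\Lambda_B$, so it corresponds to a hyperplane $Z$ of $\PP_{v_B}$. The arrows from $v_B$ to the vertices of its children are given by the lattices $Oy'+\pi\Lambda_B$ with $y'\equiv y\pmod{\pi^n}$. They correspond to the $q^{r-1}$ rational points of $\PP_{v_B}\setminus Z$.

\subsection{} For $v\in\BT(n)$ and primitive $y$, the number $h_y(v)$ depends only on the ball of level $n$ that contains $Ky$. For a $\Q$-valued distribution $\nu$ on $\PP(W)$ we can thus define the \textbf{Poisson transform}
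\[
h_\nu(v)=\int h_y(v)\,d\nu(y),\qquad\Phi(\nu)(v,v')=h_\nu(v)-h_\nu(v'),
\]
where points of $\PP(W)$ are represented by primitive vectors. On each $\BT(n)$, the cochain $\Phi(\nu)$ is a finite linear combination of the $P(x_y)$. Hence it is harmonic.

Let $B$ have level $n\geq1$. Let $j\leq n$ be maximal such that $Ky$ and $B$ lie in a common ball of level $j$. Then $\vol(\Lambda_B)=q^{-(r-1)n}$ and $\|y\|_{\Lambda_B}=q^{n-j}$, so $h_y(v_B)=q^{rj-n}/(q^r-1)$. It follows that $qh_y(v_B)-h_y(v_{B^*})$ equals $q^{(r-1)(n-1)}$ if $Ky\in B$, and $0$ otherwise. Integration gives the inversion formula
\begin{equation}\label{Eq.Inversion}
q\,h_\nu(v_B)-h_\nu(v_{B^*})=q^{(r-1)(n-1)}\nu(B).
\end{equation}
We call $\nu$ \textbf{admissible} if it has values in $\Z[1/p]$ and
\[
\alpha_n:=\max\{|q^{rn}\nu(B)|_p : B\text{ of level }n\}\longrightarrow0\qquad(n\to\infty).
\]

\begin{Proposition}\label{Prop.Poisson}
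The map $\Phi$ is an isomorphism
\[
\mathbf{D}^0(\PP(W),\Z[1/p])\longrightarrow\HH(\BT,\Z[1/p]).
\]
Under it, the admissible distributions correspond to the cochains that satisfy $\mathrm{(D)}$.
\end{Proposition}

\begin{proof}
(i) Take coefficients in $\Q$ first. If $\nu$ has total mass $0$, then $h_\nu(v_0)=0$. So by \eqref{Eq.Inversion}, the restriction of $\Phi(\nu)$ to $\BT(n)$ and the values of $\nu$ on the balls of level $n$ determine each other. These restrictions therefore form a vector space of dimension $\#\PP^{r-1}(O/\pi^n)-1$. By Theorem \ref{Thm.Gekeler}(iii), the restrictions of all harmonic cochains form a space of at most this dimension. The two spaces are thus equal. Passing to the limit over $n$, we see that $\Phi$ is bijective over $\Q$.

(ii) If $\Phi(\nu)$ has values in $\Z[1/p]$, so has $h_\nu$, and so has $\nu$ by \eqref{Eq.Inversion}. The converse follows from \eqref{Eq.Congruence}, as $\nu$ has total mass $0$.

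(iii) Let $\varphi=\Phi(\nu)$, and let $B,B'$ be balls of level $n$ with the same parent. By \eqref{Eq.Inversion},
\[
q^n\big(\varphi(e_{B'})-\varphi(e_B)\big)=q^{r(n-1)}\big(\nu(B)-\nu(B')\big).
\]
So (D) says that $\epsilon_n:=\max|q^{rn}(\nu(B)-\nu(B'))|_p$ tends to $0$, the maximum being over all such pairs. Clearly $\epsilon_n\leq\alpha_n$. For $n\geq2$ we have
\[
q^{r-1}\nu(B)=\nu(B^*)+\sum_{B'}\big(\nu(B)-\nu(B')\big),
\]
where $B'$ runs through the children of $B^*$. Hence $\alpha_n\leq\max(\alpha_{n-1}/q,\ q^{r-1}\epsilon_n)$, and $\epsilon_n\to0$ implies $\alpha_n\to0$.
\end{proof}

\subsection{} For each ball $B$ of level $n\geq1$ fix a primitive $y_B$ with $Ky_B\in B$, such that $y_B\equiv y_{B^*}\pmod{\pi^{n-1}}$ if $n\geq2$. The ring $\OO^\flat(\Sigma^\infty)$ is perfect. For a distribution $\nu$ with values in $\Z[1/p]$ we can therefore form the Riemann products
\[
R_n=\prod_{B\text{ of level }n}X_{y_B}^{\nu(B)}.
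\]
They are modelled on the products of linear forms that give the units of $\Omega$ in \cite{vdP}, \cite{Gekeler} and \cite{Junger2}.

\begin{Proposition}\label{Prop.Product}
If $\nu$ is admissible, the $R_n$ converge to a unit of $\OO^\flat(\Sigma^\infty)$, uniformly above each $\Omega_\sigma$. The unit $u_\nu=(\lim R_n)^\sharp$ of $\OO(\Sigma^\infty)$ satisfies $P(u_\nu)=\Phi(\nu)$.
\end{Proposition}

\begin{proof}
We work above a fixed $\Omega_\sigma$. By \eqref{Eq.Poisson} and Proposition \ref{Prop.Harmonic}(i), there are $0<\rho'\leq\rho<1$ with $\rho'\leq|X_y|\leq\rho$ for all primitive $y$. The upper bound then holds for all $y\in\Lambda_0$. For $B$ of level $n\geq2$ write $y_B=y_{B^*}+\pi^{n-1}y$ with $y\in\Lambda_0$. Then $X_{y_B}$ is the sum in $\tilde H$ of $X_{y_{B^*}}$ and $X_y^{q^{r(n-1)}}$. So for large $n$,
\[
|X_{y_B}/X_{y_{B^*}}-1|\leq\rho^{q^{r(n-1)}}/\rho'\leq\rho^{q^{r(n-1)}/2}.
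\]
In characteristic $p$ we have $|(1+t)^m-1|\leq|t|^{1/|m|_p}$ for $|t|<1$ and $0\neq m\in\Z[1/p]$. By the additivity of $\nu$,
\[
R_n/R_{n-1}=\prod_{B\text{ of level }n}(X_{y_B}/X_{y_{B^*}})^{\nu(B)},
\]
and $|\nu(B)|_p\leq q^{rn}\alpha_n$. For $\nu\neq0$ and large $n$ we conclude that
\[
|R_n/R_{n-1}-1|\leq\rho^{1/(2q^r\alpha_n)}\longrightarrow0.
\]
So the $R_n$ converge to a unit, which above $\Omega_\sigma$ has the same absolute value as $R_n$ for large $n$. In particular $-\log\|u_\nu\|_v=h_\nu(v)$ for all $v$.
\end{proof}

\section{The van der Put sequences}

We need one more property of $P(u)$. Its proof occupies Section 5.

\begin{Proposition}\label{Prop.D}
For each $u\in\OO(\Sigma^\infty)^*$, the cochain $P(u)$ satisfies condition $\mathrm{(D)}$.
\end{Proposition}

\begin{Theorem}\label{Thm.Infinite}
The sequence
\[
1\longrightarrow C^*\cdot\UU\longrightarrow\OO(\Sigma^\infty)^*\xrightarrow{\ P\ }\HH_\infty\longrightarrow 0
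\]
is an exact sequence of $\mathcal{G}$-modules.
\end{Theorem}

\begin{proof}
The kernel of $P$ is given by Proposition \ref{Prop.Harmonic}(iii). By Proposition \ref{Prop.Character}, the class of $P(u)$ modulo $\Z[1/p]$ depends only on the character $\chi_u$ of $\Gamma_1$. These classes therefore form a group of order at most $N$. By \ref{Sub.kappa} this group contains the class of $\kappa$, which has order $N$, so it is generated by that class. With Propositions \ref{Prop.Harmonic}(ii) and \ref{Prop.D} we get $P(u)\in\HH_\infty$.

Conversely, let $\varphi\in\HH_\infty$ with $\varphi\equiv j\kappa\pmod{\Z[1/p]}$, and fix $0\neq y\in W$. The cochain $\varphi-jP(x_y)$ has values in $\Z[1/p]$ and satisfies (D). By Proposition \ref{Prop.Poisson} it equals $\Phi(\nu)$ with $\nu$ admissible. Then $\varphi=P(x_y^ju_\nu)$ by Proposition \ref{Prop.Product}.

Finally, $\HH_\infty$ is stable under $\mathcal{G}$, being the image of an equivariant map.
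\end{proof}

The proof yields a product expansion for all units.

\begin{Corollary}
Fix $0\neq y\in W$. For each $u\in\OO(\Sigma^\infty)^*$ there are a unique $j\in\{0,\dots,N-1\}$ and a unique admissible distribution $\nu$ of total mass $0$ such that $u\in x_y^j\,u_\nu\cdot C^*\cdot\UU$. \qed
\end{Corollary}

\begin{Theorem}\label{Thm.Finite}
For $1\leq n<\infty$ we have $\OO(\Sigma^n)^*=\OO(\Sigma^1)^*$, and
\[
1\longrightarrow C^*\longrightarrow\OO(\Sigma^n)^*\xrightarrow{\ P\ }\HH_1\longrightarrow 0
\]
is an exact sequence of $\mathcal{G}$-modules.
\end{Theorem}

\begin{proof}
(i) Let $u\in\OO(\Sigma^n)^*$ with $P(u)=0$. Then $u$ is bounded, by Proposition \ref{Prop.Harmonic}(iii). The coefficients of its characteristic polynomial over $\Omega$ are bounded too, so they are constant by Theorem \ref{Thm.Gekeler}(ii). As $\Sigma^n$ is connected and reduced, $u$ is constant.

(ii) Let $u\in\OO(\Sigma^n)^*$ be arbitrary. For $\gamma\in\Gamma_n$ we have $P(\gamma u/u)=0$. By (i), $\gamma\mapsto\gamma u/u$ is a homomorphism $\Gamma_n\to C^*$, and it factors through $\Gamma_1$ by Lemma \ref{Lem.Riehm}. Hence $u\in\OO(\Sigma^1)^*$ and $u^N\in\OO(\Omega)^*$. So $P(u)$ has values in $\frac1N\Z$. By Theorem \ref{Thm.Infinite}, some $P(u)-j\kappa$ has values in $\frac1N\Z\cap\Z[1/p]=\Z$. That is, $P(u)\in\HH_1$.

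(iii) Let $\varphi\in\HH_1$. Its values are $p$-adic integers, so (D) holds, and $\varphi=P(u)$ for some $u\in\OO(\Sigma^\infty)^*$. By Theorem \ref{Thm.Gekeler}(i), $N\varphi=P(u_0)$ with $u_0\in\OO(\Omega)^*$. Then $u_0/u^N\in C^*\cdot\UU$. The binomial series shows that $\UU$ is uniquely divisible by $N$. So $u_0=t^N$ with $t\in\OO(\Sigma^\infty)^*$, and $P(t)=\varphi$.

For $\gamma\in D^1$, the quotient $\gamma t/t$ is an $N$-torsion element of $C^*\cdot\UU$. It is thus a constant $N$-th root of unity, with reduction $\chi_t(\gamma)$. Hence $D^1_1$ fixes $t$. The map that $t$ defines from $\Sigma^\infty$ to the finite \'etale covering $\{T^N=u_0\}$ of $\Omega$ therefore factors through $\Sigma^1$. So $t\in\OO(\Sigma^1)^*$.
\end{proof}

\section{The growth condition}

\subsection{} We use the Schwartz--Zippel lemma with multiplicities \cite{DKSS} in the following form. If $F\neq0$ is a polynomial over $k$ in $m$ variables, the sum of its multiplicities at the points of $\F^m$ is at most $q^{m-1}\deg F$.

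Let $B$ be a ball of level at least $1$, let $v=v_B$, and put $e^*=(v_B,v_{B^*})$. We claim that each regular function $a\neq0$ on $\bar\Omega_v$ satisfies
\begin{equation}\label{Eq.SZ}
q^{r-2}\ord_{e^*}(a)+\sum_{B'\text{ child of }B}\ord_{e_{B'}}(a)\leq0.
\end{equation}
By \ref{Sub.Tree}, the $e_{B'}$ correspond to the rational points of the affine space $\PP_v\setminus Z_{e^*}$ of dimension $r-1$. A polynomial $F$ on this space has $\ord_{e^*}(F)=-\deg F$. So for polynomials, \eqref{Eq.SZ} is the lemma just quoted, and equality holds for $\F$-rational polynomials of degree $1$. Every $a$ is a polynomial divided by a product of the latter, and the left side of \eqref{Eq.SZ} is additive in products. This proves the claim.

\begin{Lemma}[Harnack inequality]\label{Lem.Harnack}
Let $n\geq1$, $A\geq0$ and $f\in\OO(\Sigma^\infty)$. Suppose that $\|f\|_{v_0}\leq q^{-A}$, and that $\|f\|_{v_B}\leq1$ for all balls $B$ of level $n$. Then
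\[
-\log\|f\|_{v_B}\geq q^{-n}A\quad\text{for all balls $B$ of level $n-1$.}
\]
\end{Lemma}

\begin{proof}
We may assume $f\neq0$. Put $h(v)=-\log\|f\|_v$, and let $m_j$ be the minimum of $h(v_B)$ over the balls of level $j$. Let $j\geq1$ and choose $B$ of level $j$ with $h(v_B)=m_j$. Apply Lemma \ref{Lem.Edge} at $v_B$ to a suitable constant multiple of $f$, and apply \eqref{Eq.SZ} to $a=a_d$. This gives
\[
q^{r-2}\big(h(v_{B^*})-h(v_B)\big)+\sum_{B'\text{ child of }B}\big(h(v_{B'})-h(v_B)\big)\leq0.
\]
As there are $q^{r-1}$ children, we find $m_{j-1}-m_j\leq q(m_j-m_{j+1})$. With $s=1+q+\dots+q^{n-1}$ it follows that
\[
m_0-m_n\leq s\,(m_{n-1}-m_n).
\]
Since $m_n\geq0$, we get $A\leq m_0\leq s\,m_{n-1}$. Finally $s\leq q^n$.
\end{proof}

\begin{Lemma}\label{Lem.Order}
Let $\psi$ be a constant multiple of $\prod\ell_e^{m(e)}$, where $e$ runs through the arrows of type $1$ at $v$, and the integers $m(e)$ have sum $0$ and are not all divisible by $p$. Then $\ord_e(\psi-1)<N$ for each such $e$.
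\end{Lemma}

\begin{proof}
We may assume that $m=\ord_e(\psi-1)$ is positive. Restrict $\psi$ to a line that meets the $N$ rational hyperplanes in $N$ distinct points. On this line, $d\psi/\psi$ has at most $N$ poles, all simple. It is non-zero, because its residues are the $m(e)$ modulo $p$. So it has at most $N-2$ zeroes, counted with multiplicity. At the point on $Z_e$ it vanishes to order at least $m-1$. Hence $m\leq N-1$.
\end{proof}

\subsection{} We can now give the proof that was left open.

\begin{proof}[Proof of Proposition \ref{Prop.D}]
(i) Put $\varphi=P(u)$. For $n\geq1$, let $G_n$ be the group of $g\in\SL(r,O)$ with $g\equiv1\pmod{\pi^n}$. For $g\in G_n$ consider the unit
\[
w=\big((u\circ g)/u\big)^N.
\]
It satisfies $\chi_w=1$ and $P(w)(e)=N(\varphi(ge)-\varphi(e))$. As $g$ fixes $\BT(n)$, we have $\|w\|_v=1$ for all vertices $v$ of $\BT(n)$.

The action of $G(K)$ is continuous, so $u\circ g$ tends to $u$ uniformly above $\Omega_{v_0}$ as $g\to1$. Hence there are numbers $A_n\geq0$ with $A_n\to\infty$ and
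\[
\|w-1\|_{v_0}\leq q^{-A_n}\quad\text{for all }g\in G_n.
\]
From now on $n$ is so large that $A_n>0$.

(ii) Let $B$ be a ball of level $n$ and $v=v_B$. We claim that
\begin{equation}\label{Eq.Bound}
|P(w)(e)|_p\leq Nq^n/A_n\quad\text{for all arrows $e$ with origin $v$.}
\end{equation}
By (C) it is enough to treat the arrows of type $1$, and we may assume that $P(w)$ does not vanish on all of them. Let $p^{-b}$, with $b\in\Z$, be the largest value of $|P(w)(e)|_p$ on these arrows. By \eqref{Eq.Monomial}, the reduction of $w$ at $v$ is $\psi^{p^b}$, with $\psi$ as in Lemma \ref{Lem.Order}. So $\|w-1\|_v=1$, and the reduction of $w-1$ is $(\psi-1)^{p^b}$. For its minimal polynomial we have $\ord_{e^*}(a_d)/d=p^b\ord_{e^*}(\psi-1)$, where $e^*=(v_B,v_{B^*})$. Lemmas \ref{Lem.Harnack}, \ref{Lem.Edge} and \ref{Lem.Order} now give, in this order,
\[
q^{-n}A_n\leq-\log\|w-1\|_{v_{B^*}}\leq p^b\ord_{e^*}(\psi-1)\leq p^bN.
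\]
This is \eqref{Eq.Bound}.

(iii) The group $G_n$ permutes the children of $B$ transitively. Indeed, after a change of basis of $\Lambda_0$ these are represented by the vectors $(1,\pi^ny_2,\dots,\pi^ny_r)$ with $y_i\in O$, and unipotent matrices suffice. For children $B',B''$ choose $g\in G_n$ with $gB'=B''$, and apply \eqref{Eq.Bound} to $e=e_{B'}$. As $|N|_p=1$, we obtain
\[
\big|q^n\big(\varphi(e_{B''})-\varphi(e_{B'})\big)\big|_p\leq N/A_n.
\]
The right side is independent of $B$, $B'$, $B''$ and tends to $0$. This is condition (D).
\end{proof}

\section{Concluding remarks}

\subsection{}\label{Sub.Strict} Condition (D) cannot be dropped. Fix $y\in\PP(W)$, and choose points $y_n$ that share a ball of level $n-1$ with $y$, but no ball of level $n$. With $[y]$ for the Dirac mass at $y$, the sum
\[
\nu=\sum_{n\geq1}q^{-rn}\big([y_n]-[y]\big)
\]
is a distribution of total mass $0$. It has the value $q^{-rn}$ on the ball of level $n$ around $y_n$, so it is not admissible. Hence $\Phi(\nu)\in\HH(\BT,\Z[1/p])$ is not the transform of a unit. As with any distribution with values in $\Z[1/p]$, however, $\Phi(\nu)$ agrees with $P(R_n^\sharp)$ on $\BT(n)$.

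Nor can (D) be replaced by boundedness of the denominators. The formula $h_y(v_B)=q^{rj-n}/(q^r-1)$ shows that the denominators of $P(x_y)$ are unbounded. So no non-trivial power of $x_y$ is a principal unit times a unit of finite level. Note also that $\UU$ contains the non-constant functions $1+x_y$, so the kernel in \eqref{Eq.Infinite} is larger than $C^*$.

\subsection{} Theorem \ref{Thm.Finite} also gives the units of Drinfeld's spaces $\MM_n$, one component at a time, and of all intermediate coverings. The map that sends $u$ to $\gamma\mapsto\gamma u/u$ embeds $\OO(\Sigma^1)^*/\OO(\Omega)^*$ in $\mathrm{Hom}(\Gamma_1,C^*)$, and both groups have order $N$. Let $\Delta\subset D^1$ be an open subgroup. It follows that $P$ identifies $\OO(\Sigma^\infty/\Delta)^*/C^*$ with the unique subgroup of $\HH_1$ that contains $\HH(\BT,\Z)$ with index $[D^1:\Delta D^1_1]$.

\subsection{} For $n=1$ and $\mathrm{char}(K)=0$, Theorem \ref{Thm.Finite} is Junger's result \cite{Junger3}, expressed in terms of cochains. The idea of controlling units by a maximum principle at the vertices is also his. He applies it to an explicit smooth model over each vertex, and Theorem \ref{Thm.Inert} takes the place of that model in the wild part of the tower. We expect that the equality $\OO(\Sigma^n)^*=\OO(\Sigma^1)^*$ could also be derived, by Kummer theory, from the $\ell$-adic cohomology of the towers \cite{Boyer}. That computation uses global methods, and we have not relied on it.

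\begin{thebibliography}{99}

\bibitem{BW} M. Boyarchenko and J. Weinstein, \emph{Maximal varieties and the local Langlands correspondence for $GL(n)$}, J. Amer. Math. Soc. \textbf{29} (2016), 177--236.

\bibitem{Boyer} P. Boyer, \emph{Monodromie du faisceau pervers des cycles \'evanescents de quelques vari\'et\'es de Shimura simples}, Invent. Math. \textbf{177} (2009), 239--280.

\bibitem{deShalit} E. de Shalit, \emph{Residues on buildings and de Rham cohomology of $p$-adic symmetric domains}, Duke Math. J. \textbf{106} (2001), 123--191.

\bibitem{Drinfeld76} V. G. Drinfeld, \emph{Coverings of $p$-adic symmetric domains}, Funct. Anal. Appl. \textbf{10} (1976), 107--115.

\bibitem{DKSS} Z. Dvir, S. Kopparty, S. Saraf and M. Sudan, \emph{Extensions to the method of multiplicities, with applications to Kakeya sets and mergers}, SIAM J. Comput. \textbf{42} (2013), 2305--2328.

\bibitem{Faltings} G. Faltings, \emph{A relation between two moduli spaces studied by V. G. Drinfeld}, Contemp. Math. \textbf{300} (2002), 115--129.

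\bibitem{Fargues} L. Fargues, \emph{Application de Hodge--Tate duale d'un groupe de Lubin--Tate, immeuble de Bruhat--Tits du groupe lin\'eaire et filtrations de ramification}, Duke Math. J. \textbf{140} (2007), 499--590.

\bibitem{FF} L. Fargues and J.-M. Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque \textbf{406} (2018).

\bibitem{FGL} L. Fargues, A. Genestier and V. Lafforgue, \emph{L'isomorphisme entre les tours de Lubin--Tate et de Drinfeld}, Progress in Mathematics \textbf{262}, Birkh\"auser, 2008.

\bibitem{Gehrmann} L. Gehrmann, \emph{Invertible analytic functions on Drinfeld symmetric spaces and universal extensions of Steinberg representations}, arXiv:2012.07402.

\bibitem{Gekeler} E.-U. Gekeler, \emph{Invertible functions on non-archimedean symmetric spaces}, Algebra Number Theory \textbf{14} (2020), 2481--2504; arXiv:1904.00844.

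\bibitem{Genestier} A. Genestier, \emph{Espaces sym\'etriques de Drinfeld}, Ast\'erisque \textbf{234} (1996).

\bibitem{GillesJunger} S. Gilles and D. Junger, \emph{$\mathbb{G}_m$-cohomology of $p$-adic Stein spaces}, arXiv:2605.04696.

\bibitem{Junger1} D. Junger, \emph{Cohomologie analytique des arrangements d'hyperplans}, Algebra Number Theory \textbf{17} (2023), 1--43.

\bibitem{Junger2} D. Junger, \emph{Un autre calcul des fonctions inversibles sur l'espace sym\'etrique de Drinfeld}, arXiv:2111.10274.

\bibitem{Junger3} D. Junger, \emph{\'Equations pour le premier rev\^etement de l'espace sym\'etrique de Drinfeld}, arXiv:2202.01018.

\bibitem{Riehm} C. Riehm, \emph{The norm $1$ group of a $\mathfrak{p}$-adic division algebra}, Amer. J. Math. \textbf{92} (1970), 499--523.

\bibitem{SW} P. Scholze and J. Weinstein, \emph{Moduli of $p$-divisible groups}, Camb. J. Math. \textbf{1} (2013), 145--237.

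\bibitem{Taylor} J. Taylor, \emph{Line bundles on the first Drinfeld covering}, \'Epijournal G\'eom. Alg\'ebrique \textbf{8} (2024), Article 16.

\bibitem{vdP} M. van der Put, \emph{Les fonctions th\^eta d'une courbe de Mumford}, Groupe de travail d'analyse ultram\'etrique \textbf{9} (1981/82), Institut Henri Poincar\'e, Paris, 1983.

\bibitem{Weinstein} J. Weinstein, \emph{Semistable models for modular curves of arbitrary level}, Invent. Math. \textbf{205} (2016), 459--526.

\bibitem{Yoshida} T. Yoshida, \emph{On non-abelian Lubin--Tate theory via vanishing cycles}, Adv. Stud. Pure Math. \textbf{58} (2010), 361--402.

\end{thebibliography}

\end{document}
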